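\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Exact Kaluza-Klein modes from a finite index space:\\[2mm]
warped gauge theory with three-site Higgs fields}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{4mm}
\noindent
We ask how well a renormalizable four-dimensional gauge theory can reproduce
Yang-Mills theory in a warped fifth dimension with boundaries. The known
deconstructed models do so only in the limit of infinitely many gauge groups.
We allow Higgs fields charged under up to three of the $N+1$ groups, and find
that the answer is controlled by an index $\eta$ made of their quadratic
Casimirs. For $\eta<1$, which includes all models with bifundamental links,
a five-dimensional sum rule is violated by at least $(1-\eta^3)/N^2$.
For $\eta>1$ and any analytic warp factor and dilaton, we construct theories
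with finite $N$ in which any prescribed number of Kaluza-Klein modes have
exactly their five-dimensional masses, boundary couplings and self-couplings.
The remaining tree-level errors are exponentially small in $N$ once the
physical scalars decouple. For $SU(3)$ the representation
$({\bf 3},\bar{\bf 6},{\bf 3})$ has $\eta>1$.

\tableofcontents

\section{The fifth dimension as an index space}

Gauge theories with a compact extra dimension are a common setting for physics
beyond the standard model. In the warped space of Randall and Sundrum
(RS)~\cite{RS} the excited Kaluza-Klein (KK) modes gather at one boundary and
couple strongly to the matter there. Abe~\cite{Abe} used this localization to
argue that bulk gluons can break chiral symmetry on that boundary at the TeV
scale. The five-dimensional (5D) theory is not renormalizable, and the
calculation is made with a truncated KK tower. The last part of
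Ref.~\cite{Abe}, based on Ref.~\cite{AKMY}, therefore rebuilds the theory in
four dimensions by deconstruction~\cite{ACG,HPW}. Its result is that a chain
of gauge groups with nonuniform couplings and link vacuum expectation values
(VEVs) gives 5D Yang-Mills theory on a general warped background, in the limit
of an infinite chain.

Warped chains have been studied further in Refs.~\cite{RSW,BFPP}, and
nearest-neighbor links remain the usual choice~\cite{HNSX}. At finite length
they distort the masses and couplings, so that the cancellations in
longitudinal gauge boson scattering fail by a power of the number of
sites~\cite{CH,CGMPT,CHKST}. Better results are known for quadratic
quantities. Hill~\cite{Hill} obtained an exactly linear spectrum for free
scalar fields from long-range hopping terms. Falkowski and
P\'erez-Victoria~\cite{FPV} showed that Pad\'e approximants of the boundary
two-point function are realized by chains with kinetic mixing. For interacting
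gauge fields, nonlocal links have been studied in nonlinear sigma
models~\cite{PPW,Belyaev,KT}. In particular, Ref.~\cite{Belyaev} found that
such a link brings a three-site model close to the continuum amplitude, and
noted that its squared decay constant is negative in part of the parameter
range. In a renormalizable theory, however, the strength of a bifundamental
link is a squared VEV and cannot be negative.

We find that this sign is what limits the accuracy. A Higgs field charged under
three sites can supply a negative link, but only together with two larger
positive ones. Whether this is enough depends on a ratio of Casimirs. Below a
threshold, no choice of graph or parameters does better than $1/N^2$. Above it,
the light part of any analytic warped tower is reproduced exactly at finite
$N$, with its non-Abelian interactions, and the rest exponentially well. To our
knowledge no earlier renormalizable deconstruction has either of the last two
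properties. Our analysis is at tree level, as is the deconstruction in
Refs.~\cite{Abe,AKMY}.

In Sec.~\ref{sec:lag} we define the theories and state the results. The cases
below and above the threshold are treated in Secs.~\ref{sec:below}
and~\ref{sec:above}. Matter fields are discussed in Sec.~\ref{sec:matter}, and
we conclude in Sec.~\ref{sec:concl}. The main estimate for the warped case is
derived in Appendix~\ref{app}.

\section{Lagrangian of the system}
\label{sec:lag}

\subsection{Bulk gauge field and its KK modes}

Consider $SU(n)$ gauge theory on $S^1/Z_2$ with a general warp factor and a
position-dependent coupling (dilaton). We choose the coordinate $y\in[-1,1]$
in which the coefficient of $F_{\mu\nu}^2$ is constant. In the gauge $A_5=0$,
with the adjoint index suppressed,
\begin{equation}
{\cal L}=\frac1{g^2}\int_{-1}^1dy\left[-\frac14F_{\mu\nu}F^{\mu\nu}
+\frac12\,p(y)\,\partial_yA_\mu\partial_yA^\mu\right].
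\label{5D}
\end{equation}
We assume that $p$ is positive and real analytic on the closed interval. A
constant $p$ gives flat space and an exponential $p$ gives RS space. Brane
fermions, in anomaly-free representations, couple to $A_\mu$ at $y=\pm1$.

The mode functions obey
\begin{equation}
-(p\chi_k')'=M_k^2\chi_k,\qquad\chi_k'(\pm1)=0,\qquad
\int dy\,\chi_k\chi_l=\delta_{kl},
\end{equation}
with simple eigenvalues $0=M_0<M_1<\cdots$ and constant $\chi_0$. Up to powers
of $g$, the brane couplings are $\chi_k(\pm1)$ and the self-couplings are
\begin{equation}
g_{klm}=\int dy\,\chi_k\chi_l\chi_m,\qquad
g_{klms}=\int dy\,\chi_k\chi_l\chi_m\chi_s.
\label{couplings}
\end{equation}
In elastic longitudinal scattering of a massive mode, the term of the vector
diagrams that grows as the squared energy is proportional to~\cite{CGMPT}
\begin{equation}
\Delta_k=4-\frac{3\sum_lg_{kkl}^2M_l^2}{g_{kkkk}M_k^2}.
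\label{Delta}
\end{equation}
Since $\sum_lg_{kkl}^2M_l^2=4\int p\chi_k^2\chi_k'^2$ and
$g_{kkkk}M_k^2=3\int p\chi_k^2\chi_k'^2$, the sum rule $\Delta_k=0$ holds on
every background.

\subsection{4D formulation with three-site fields}

The four-dimensional (4D) gauge group is $\prod_{i=0}^NSU(n)_i$, with couplings
$g_i^2=g^2/w_i$. Scalar VEVs break it to the diagonal $SU(n)$. The vector part
of the Lagrangian is then
\begin{equation}
{\cal L}=\frac1{g^2}\Big[-\frac14\sum_iw_iF^i_{\mu\nu}F^{i\mu\nu}
+\frac12\sum_{i,j}K_{ij}A^i_\mu A^{j\mu}\Big].
\end{equation}
Brane fermions are charged under $SU(n)_0$ or $SU(n)_N$. The modes solve
$K\chi=M^2W\chi$ with $W={\rm diag}(w_i)$. Their couplings are given by
Eq.~(\ref{couplings}) with $\int dy$ replaced by $\sum_iw_i$.

We identify a symmetric matrix with its quadratic form. The rows of $K$ sum to
zero, so
\begin{equation}
K=\sum_{i<j}(-K_{ij})\,e_{ij},\qquad e_{ij}(f)=(f_i-f_j)^2,\qquad
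e_a\equiv e_{a,a+1}.
\end{equation}
We call $-K_{ij}$ the link between the sites $i$ and $j$.

Take a scalar in irreducible representations $(R_1,R_2,R_3)$ of three sites,
with generators $T_1,T_2,T_3$ and quadratic Casimirs $C_1,C_2,C_3$. Its VEV is
$v\phi$, where $\phi$ is a unit tensor with $(T_1+T_2+T_3)\phi=0$. By this
invariance,
$\phi^\dagger T_i^aT_j^b\phi=\delta^{ab}\,\phi^\dagger T_i\cdot T_j\phi/(n^2-1)$.
The relation $(T_1+T_2)^2\phi=C_3\phi$ and its permutations fix these numbers.
The kinetic term of the scalar thus adds to $K$ the nonnegative form
\begin{equation}
\frac{2g^2v^2}{n^2-1}\,(c_{12}e_{12}+c_{23}e_{23}+c_{13}e_{13}),\qquad
c_{12}=\frac{C_1+C_2-C_3}2\quad\mbox{and cyclic}.
\label{three}
\end{equation}
If $R_3$ is trivial we have a two-site field, which gives one positive link.

Because $c_{12}+c_{13}=C_1\ge0$, and similarly for the other pairs, at most one
link in Eq.~(\ref{three}) is negative. If there is one, we label it $c_{13}$
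and define
\begin{equation}
\kappa_1=\frac{|c_{13}|}{c_{12}},\qquad\kappa_2=\frac{|c_{13}|}{c_{23}},\qquad
\eta=\kappa_1^{1/3}+\kappa_2^{1/3}.
\end{equation}
Otherwise we put $\eta=0$. The index of a theory is the largest $\eta$ among
its Higgs fields.

As an example, let $S^s$ be the symmetric tensor of rank $s$, whose Casimir is
$s(n-1)(n+s)/2n$. Then
\begin{equation}
(S^s,\overline{S^{2s}},S^s):\qquad\kappa_1=\kappa_2=\frac s{n+2s},\qquad
\eta^3=\frac{8s}{n+2s}.
\label{example}
\end{equation}
Hence $\eta>1$ if and only if $s>n/6$. The smallest choice $s=1$ works for
$n\le5$, and a suitable $s$ exists for every $n$.

\subsection{Scalar potential and vacuum}
\label{sec:pot}

We next show that any finite set of two- and three-site fields can be given any
nonzero VEVs of the above form by a renormalizable potential. Only auxiliary
two-site fields have to be added, and their VEVs may be arbitrarily small.
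A hat denotes a field divided by the intended size of its VEV.

We start from bifundamentals $Q_{a,a+1}$ and impose
$\hat Q_{a,a+1}^\dagger\hat Q_{a,a+1}=1$. Every further field is fixed by one
covariant constraint that is bilinear in earlier fields:
\begin{align}
\hat Q_{i,j+1}&=\hat Q_{ij}\hat Q_{j,j+1}\qquad(i<j),\nonumber\\
\hat Q^{R'}_{ij}&=\Pi\,(\hat Q^R_{ij}\otimes\hat Q_{ij})\,\Pi^\dagger,
\label{constraints}\\
\hat\Phi_{imj}&=(\hat Q^{R_1}_{im}\otimes1\otimes\hat Q^{R_3}_{jm})\,\phi.
\nonumber
\end{align}
Here $Q_{ji}=Q_{ij}^\dagger$, the field $Q^R_{ij}$ is in $(R,\bar R)$, and
$\Phi_{imj}$ is a three-site field. The map $\Pi$ projects $R\otimes{\bf n}$ on
an irreducible component $R'$, so that every representation is reached in
finitely many steps. We include the chain of antisymmetric tensors for each
$Q_{a,a+1}$. Its last step ends in the singlet, and there we put $1$ on the
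left-hand side. This imposes $\det\hat Q_{a,a+1}=1$.

Let the potential be $\lambda v_{\min}^4$ times the sum of the squared norms of
all constraints, where $v_{\min}$ is the smallest VEV and $\lambda>0$. It is
gauge invariant and of degree four. Its zeros are parameterized by
$\hat Q_{a,a+1}\in SU(n)$, and they form a single gauge orbit whose stabilizer
is the diagonal $SU(n)$. The linearized constraints likewise leave only
$\delta\hat Q_{a,a+1}$ tangent to $SU(n)$, which are gauge directions. Thus all
physical scalars are massive.

At fixed $N$ and $K$ the VEVs scale as $1/g$, and the squared scalar masses as
$\lambda/g^2$. Scalar exchange changes the tree amplitudes by a relative amount
${\cal O}(g^2/\lambda)$. The scalars therefore decouple in the weakly coupled
regime $g^2\ll\lambda\ll1$, and by a tree diagram we shall mean one without
them. The tree-level vector masses and couplings do not depend on $\lambda$.

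\subsection{Statement of the results}

\begin{description}
\item[(a)] In every theory with $\eta<1$, whatever its couplings, VEVs and
arrangement of fields, every massive mode has
\begin{equation}
\Delta_k\ge\frac{1-\eta^3}{N^2}.
\label{bound}
\end{equation}
\item[(b)] Fix a three-site representation with $\eta>1$, a background $p$ and
a level $N_{\rm KK}$. For every sufficiently large $N$ there is a renormalizable
theory, built from this representation and two-site fields, with the following
property. The masses, brane couplings, and mutual cubic and quartic couplings
of its $N_{\rm KK}+1$ lightest vector modes equal those of the 5D
theory~(\ref{5D}).
\item[(c)] In the same theories every other fixed mass or coupling, and every
fixed $\Delta_k$, differs from its 5D value by ${\cal O}(e^{-cN})$. So does
every tree diagram with fixed external gauge modes and brane fermions, summed
over the internal modes, at fixed momenta away from poles. The rate $c>0$
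depends only on $p$ and the representation. The links are quasi-local: for
every $J$, $|K_{ij}|\le{\rm const}\,|K_{i,i+1}|(j-i)^{-J}$ for $j>i$, uniformly
in $N$.
\end{description}

\section{Case with $\eta<1$: violation of the sum rule}
\label{sec:below}

Let $\chi$ be a massive mode of the 4D theory, and let its powers be taken site
by site. The eigenvalue equation gives $g_{kkkk}M_k^2=(\chi^3)^TK\chi$, and
completeness gives $\sum_lg_{kkl}^2M_l^2=(\chi^2)^TK\chi^2$. Using
$4(s-t)(s^3-t^3)-3(s^2-t^2)^2=(s-t)^4$, we obtain
\begin{equation}
\Delta_k\,M_k^2\sum_iw_i\chi_i^4=\sum_{i<j}(-K_{ij})(\chi_i-\chi_j)^4.
\label{identity}
\end{equation}
Identities of this kind are known for deconstructed Higgsless
models~\cite{CHKST}. We now bound the right-hand side from below.

Arrange the numbers $0,\chi_0,\ldots,\chi_N$ on the real line. Define an
increasing function $H$ on this set by $H(0)=0$ and by letting it grow across
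each gap by the cube of that gap. Writing $H_i=H(\chi_i)$, we have
\begin{equation}
0\le(\chi_i-\chi_j)(H_i-H_j)\le(\chi_i-\chi_j)^4,\qquad
\chi_iH_i\ge\frac{\chi_i^4}{N^2}.
\label{H}
\end{equation}
The first bound holds because a sum of cubes of positive numbers is at most the
cube of their sum. For the second, $\chi$ takes both signs since
$\sum_iw_i\chi_i=0$. At most $N$ gaps therefore separate $\chi_i$ from $0$, and
convexity of the cube gives the bound.

Consider one Higgs field with $c_{13}<0$, and put $s=\chi_1-\chi_2$ and
$t=\chi_2-\chi_3$ on its three sites. H\"older's inequality gives
\begin{equation}
|c_{13}|(s+t)^4\le|c_{13}|\big(c_{12}^{-1/3}+c_{23}^{-1/3}\big)^3
(c_{12}s^4+c_{23}t^4)\le\eta^3(c_{12}s^4+c_{23}t^4).
\end{equation}
Summing over its three links and using Eq.~(\ref{H}), we find
\begin{equation}
\sum c_{ij}(\chi_i-\chi_j)^4\ge(1-\eta^3)(c_{12}s^4+c_{23}t^4)
\ge(1-\eta^3)\sum c_{ij}(\chi_i-\chi_j)(H_i-H_j).
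\end{equation}
For a field without a negative link, the inequality between the two ends
follows directly from Eq.~(\ref{H}). Adding all fields, the right-hand side of
Eq.~(\ref{identity}) is at least
\begin{equation}
(1-\eta^3)H^TK\chi=(1-\eta^3)M_k^2\sum_iw_i\chi_iH_i
\ge\frac{1-\eta^3}{N^2}M_k^2\sum_iw_i\chi_i^4.
\end{equation}
This proves (a). For $\eta=0$ it is a gauge theory analogue of the familiar
second-order limit on difference schemes with positive coefficients.

In flat space the defect appears already in the lowest modes. There the 5D
theory has $3g_{112}^2M_2^2=4g_{1111}M_1^2$, because $\chi_1^2$ is a
combination of $\chi_0$ and $\chi_2$. All terms of the sum in Eq.~(\ref{Delta})
are nonnegative, so at least one of $M_1$, $M_2$, $g_{112}$ and $g_{1111}$ has
an error of order $N^{-2}$ or larger. Thus (b) fails for $\eta<1$ in flat
space, and (c) fails on every background.

\section{Case with $\eta>1$: exact KK modes}
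\label{sec:above}

\subsection{Long negative links}

We first find which matrices $K$ are available. Let ${\cal C}$ be the cone of
nonnegative combinations of the forms $e_{ij}$ and
\begin{equation}
G_{imj}=\kappa_1^{-1}e_{im}+\kappa_2^{-1}e_{mj}-e_{ij}\qquad(i<m<j).
\end{equation}
By Eq.~(\ref{three}) these are the contributions of our Higgs fields, and all of
them are nonnegative forms. We claim that there are constants $\alpha\in[2,3)$
and $A\ge1$, depending only on $\kappa_1$ and $\kappa_2$, such that
\begin{equation}
Z_{ij}\equiv A(j-i)^\alpha\sum_{a=i}^{j-1}e_a-e_{ij}\ \in\ {\cal C}
\qquad\mbox{for all }i<j.
\label{Z}
\end{equation}

Put $t=\kappa_1^{1/3}/\eta$. Since $\eta>1$, we have $t^3<\kappa_1$ and
$(1-t)^3<\kappa_2$. These inequalities remain true with $3$ replaced by some
$\alpha\in[2,3)$. Let $r=j-i$ and $m=i+\lfloor tr\rfloor$. For $r$ above some
$r_0$ we have $i<m<j$, $(m-i)^\alpha\le\kappa_1r^\alpha$ and
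$(j-m)^\alpha\le\kappa_2r^\alpha$. Then
\[
Z_{ij}-G_{imj}-\kappa_1^{-1}Z_{im}-\kappa_2^{-1}Z_{mj}
\]
is a nonnegative combination of the $e_a$, which is the induction step in $r$.
For the finitely many $r\le r_0$, repeated use of $G_{imj}$ with any
intermediate sites reduces $-e_{ij}$ to nearest neighbors at a finite cost. We
choose $A$ to cover these costs, and Eq.~(\ref{Z}) follows.

Now let $K=K^0+\delta K$, where $K^0=\sum_ac_ae_a$ is an ordinary chain and
$\delta K$ is symmetric with zero row sums. Suppose that
\begin{equation}
A\sum_{i\le a<j}|\delta K_{ij}|\,(j-i)^\alpha<\frac12c_a
\qquad\mbox{for every }a.
\label{criterion}
\end{equation}
We can write
\[
-\delta K_{ij}e_{ij}=(|\delta K_{ij}|-\delta K_{ij})e_{ij}
+|\delta K_{ij}|Z_{ij}-A|\delta K_{ij}|(j-i)^\alpha\sum_{a=i}^{j-1}e_a,
\]
and summing over $i<j$ gives $K-\frac12K^0\in{\cal C}$. In particular
\begin{equation}
K\ge\tfrac12K^0.
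\label{coercive}
\end{equation}

Such a $K$ is the exact mass matrix of a theory of Sec.~\ref{sec:pot}. To see
this, introduce all the $Q_{ij}$ and $\Phi_{imj}$ and their auxiliary fields
with small nonzero VEVs, and subtract their contribution from $K$. The
remainder still obeys the strict inequality~(\ref{criterion}), so it lies in
${\cal C}$. It is supplied by increasing the VEVs of the $Q_{ij}$ and
$\Phi_{imj}$.

It remains to find an accurate $K$ that satisfies Eq.~(\ref{criterion}). We
shall correct the chain only on a fraction $\epsilon$ of its modes. The
correction then has relative size $\epsilon^2$ and a range of $1/\epsilon$
sites, and its relative cost in Eq.~(\ref{criterion}) will be of order
$\epsilon^{3-\alpha}$. This is small because $\alpha<3$.

We fix a smooth even function $\zeta$ with $0\le\zeta\le1$, $\zeta(t)=1$ for
$|t|\le1$ and $\zeta(t)=0$ for $|t|\ge2$. We put $h=\pi/N$ and $\theta_i=ih$,
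with $\gamma_0=\gamma_N=\frac12$ and $\gamma_i=1$ otherwise. The trapezoidal
sum $\sum_ih\gamma_i\cos k\theta_i$ equals $\int_0^\pi\cos k\theta\,d\theta$
for $0\le k<2N$. The sign $\lesssim$ denotes a bound with a constant that is
independent of $N$, $\epsilon$ and the site indices.

\subsection{Flat bulk}

In flat space we use a coordinate $\theta\in[0,\pi]$ and units in which
$M_k=k$, so that $\chi_k\propto\cos k\theta$. The mechanism is visible with
three sites of equal weight $w$ and the field~(\ref{example}) with $s=1$:
\begin{equation}
\frac Kw=\frac43(e_{01}+e_{12})-\frac16e_{02}
=\frac16G_{012}+\frac{6-n}6(e_{01}+e_{12}).
\end{equation}
The eigenvalues are $0,1,4$, and the eigenvectors are $\cos k\theta$ at
$\theta=\pi/6,\pi/2,5\pi/6$. The equal-weight sum over these points integrates
$\cos k\theta$ exactly for $k<6$. Hence $g_{110}$, $g_{112}$ and $g_{1111}$ are
exact and $\Delta_1=0$, whereas any three sites with two-site Higgs fields give
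$\Delta_1\ge1/4$. The last coefficient is positive precisely when $\eta>1$.

For general $N$ we take $w_i=h\gamma_i$ and let $W^{-1}K$ have the eigenvalue
$\omega(kh)/h^2$ on the vector $\cos k\theta_i$, $0\le k\le N$, where
\begin{equation}
\omega(t)=4\sin^2\frac t2+\zeta\Big(\frac t\epsilon\Big)
\Big(t^2-4\sin^2\frac t2\Big),\qquad|t|\le\pi,\quad\epsilon<1.
\end{equation}
The first term is the chain with $c_a=1/h$. The second is supported in
$|t|\le2\epsilon$, and its $J$-th derivative is ${\cal O}(\epsilon^{4-J})$.
Its Fourier coefficients thus obey
$|b_r|\lesssim\epsilon^5(1+\epsilon|r|)^{-J}$ for every $J$. For
$\epsilon N\ge1$ we get
\begin{equation}
|\delta K_{ij}|=\frac{\gamma_i\gamma_j}h
\Big|\sum_{l\in\mathbb Z}(b_{i-j+2Nl}+b_{i+j+2Nl})\Big|
\lesssim\frac{\epsilon^5}{h\,(1+\epsilon|i-j|)^6}.
\end{equation}
At most $r$ pairs with $j-i=r$ occur in Eq.~(\ref{criterion}). Its left-hand
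side is therefore
$\lesssim c_a\epsilon^5\sum_rr^{1+\alpha}(1+\epsilon r)^{-6}
\lesssim c_a\epsilon^{3-\alpha}$, and the condition holds for a small
$\epsilon$ independent of $N$.

A product of cosines contains no level above the sum of the levels. In this
theory all gauge boson tree amplitudes whose external levels add up to at most
$\epsilon N/\pi$ are thus exactly the 5D ones.

\subsection{Warped bulk}
\label{sec:warped}

In a warped space the modes do not extend smoothly by reflection at the
boundaries. We use polynomials in place of cosines, and place the sites at
\begin{equation}
y_i=-\cos\theta_i,\qquad d_a=y_{a+1}-y_a.
\end{equation}
Throughout, $y=-\cos\theta$. When a matrix acts on a function, it acts on the
vector of its values at the $y_i$. Let $D=\lfloor\epsilon_0N\rfloor$ with
$\epsilon_0\le1/10$, and put $\epsilon=D/N$. We take $N$ so large that $D$ is
large.

\paragraph{Gauge couplings.}
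We use a smoothed form of the Clenshaw-Curtis weights~\cite{CC},
\begin{equation}
w_i=h\gamma_i\,s(\theta_i),\qquad
s(\theta)=\frac2\pi\Big[1-\sum_{k\ge1}\zeta\Big(\frac{4k}N\Big)
\frac{2\cos2k\theta}{4k^2-1}\Big].
\label{weights}
\end{equation}
The trigonometric polynomial $s$ has degree below $N$, and has the same Fourier
coefficients as $|\sin\theta|$ up to frequency $N/2$. Consequently
\begin{equation}
\sum_iw_if(y_i)=\int_{-1}^1f\,dy\qquad
\mbox{for polynomials of degree at most }N/2.
\label{quadrature}
\end{equation}
From $\sum_{k\ge m}2/(4k^2-1)=1/(2m-1)$ we find $s\ge2/(\pi N)$, so that
$w_i\ge N^{-2}$.

\paragraph{The chain and its error.}
Choose an ellipse with foci $\pm1$ on whose closed interior $p$ is analytic and
nonzero. From now on ``analytic'' means analytic on this set. The $\chi_k$ are
analytic, since they solve a linear equation with analytic coefficients. We use
Bernstein's theorem~\cite[Theorem 8.1]{Trefethen}: the Chebyshev coefficients of
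such a function are ${\cal O}(\varrho^{-k})$, where $\varrho>1$ is the sum of
the semi-axes. Its Chebyshev series truncated at degree $D$ then has an error
on $[-1,1]$ that is exponentially small in $D$, together with any fixed number
of derivatives.

Let $\tilde p$ be this truncation of $p$, and let $K^0$ be the chain with
$c_a=\tilde p\big((y_a+y_{a+1})/2\big)/d_a$. We would like $K$ to act as
\begin{equation}
(Ef)_i=-w_i(\tilde pf')'(y_i)+\delta_{iN}(\tilde pf')(1)
-\delta_{i0}(\tilde pf')(-1).
\end{equation}
The error of the chain is ${\cal R}f=Ef-K^0f$. For polynomials $f_1$ and $f_2$
of degree at most $2D$, Eq.~(\ref{quadrature}) and $5D\le N/2$ give
$f_1^TEf_2=\int\tilde pf_1'f_2'$. This is the summation-by-parts property of
numerical analysis~\cite{MN}. It implies
\begin{equation}
f_1^T{\cal R}f_2=f_2^T{\cal R}f_1.
\label{symmetry}
\end{equation}

\paragraph{The corrected mass matrix.}
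We use smoothly filtered Chebyshev kernels, of the kind studied in
Ref.~\cite{PX}:
\begin{equation}
P_j(y)=\frac{h\gamma_j}\pi\sum_{k\in\mathbb Z}\zeta\Big(\frac kD\Big)
\cos k\theta\,\cos k\theta_j.
\label{kernel}
\end{equation}
These are polynomials of degree below $2D$. By exactness of the trapezoidal sum,
$\sum_jf(y_j)P_j=f$ for every polynomial $f$ of degree at most $D$. Define the
matrices $P_{ij}=P_j(y_i)$ and $B_{ij}=({\cal R}P_j)_i$, and put
\begin{equation}
K=K^0+\delta K,\qquad\delta K=B+B^T-P^TB.
\label{K}
\end{equation}
By Eq.~(\ref{symmetry}), $P^TB$ is symmetric, and so is $K$. If $f$ has degree
at most $D$, then $Bf={\cal R}f$, and Eq.~(\ref{symmetry}) gives $B^Tf=P^TBf$.
Therefore
\begin{equation}
Kf=Ef\qquad\mbox{for polynomials of degree at most }D.
\label{exactpoly}
\end{equation}
The case $f=1$ shows that the rows of $K$ sum to zero.

In Appendix~\ref{app} we prove
\begin{equation}
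\sum_{i\le a<j}|\delta K_{ij}|(j-i)^\alpha\lesssim\epsilon^{3-\alpha}c_a,
\label{cost}
\end{equation}
uniformly up to the boundaries, together with the quasi-locality stated in (c).
We now fix $\epsilon_0$ so small that the left-hand side of
Eq.~(\ref{criterion}) is at most $c_a/4$.

The entries of $K$ are bounded by a power of $N$. We may therefore apply
Eqs.~(\ref{quadrature}) and~(\ref{exactpoly}) to the truncation of an analytic
function $f$, and obtain
\begin{align}
\sum_iw_if(y_i)&=\int_{-1}^1f\,dy+{\cal O}(e^{-cN}),\label{cons1}\\
(Kf)_i&=-w_i(pf')'(y_i)+\delta_{iN}(pf')(1)-\delta_{i0}(pf')(-1)
+{\cal O}(e^{-cN}).\label{cons2}
\end{align}
These hold for any $c<\epsilon_0\ln\varrho$, so powers of $N$ can be absorbed
in the error.

\subsection{Exact light modes}
\label{sec:exact}

The remaining error on the modes $k\le N_{\rm KK}$ can be removed by an
exponentially small change of parameters. The idea of making a quadrature and a
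difference operator exact on a chosen function space is also used in
Ref.~\cite{GKNO}.

Let $f_1,\ldots,f_q$ be a basis of the span of all products of four of
$\chi_0,\ldots,\chi_{N_{\rm KK}}$. Since $\chi_0$ is constant, this span
contains the shorter products. We replace $w_i$ by
$w_i\big(1+\sum_r\beta_rf_r(y_i)\big)$ and require that every $f_r$ be
integrated exactly. By Eq.~(\ref{cons1}), the matrix of this linear system tends
to the positive definite matrix $\int f_rf_s$, and its right-hand side is
${\cal O}(e^{-cN})$. Thus $\beta_r={\cal O}(e^{-cN})$. With the new weights the
sampled $\chi_k$ are exactly orthonormal, and their cubic and quartic sums equal
the integrals~(\ref{couplings}).

By Eq.~(\ref{cons2}), the vectors $r_k=M_k^2W\chi_k-K\chi_k$ are
${\cal O}(e^{-cN})$. The matrix $\chi_k^Tr_l=M_l^2\delta_{kl}-\chi_k^TK\chi_l$
is symmetric. We add to $K$ the symmetric matrix
\begin{equation}
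\sum_k\big[r_k(W\chi_k)^T+W\chi_k\,r_k^T\big]
-\sum_{k,l}(\chi_k^Tr_l)\,W\chi_k(W\chi_l)^T,
\end{equation}
with $k,l\le N_{\rm KK}$. It maps $\chi_k$ to $r_k$. The new $K$ therefore obeys
\begin{equation}
K\chi_k=M_k^2W\chi_k\qquad(k=0,\ldots,N_{\rm KK})
\end{equation}
exactly, and the case $k=0$ keeps the row sums zero. The end sites lie at
$y=\pm1$, so the brane couplings are exact too.

These changes are exponentially small, while the $c_a$ are bounded below. For
large $N$ they preserve Eqs.~(\ref{criterion}), (\ref{cons1})
and~(\ref{cons2}) and the quasi-locality, and they leave $w_i\ge1/(2N^2)$.
Hence $W$ and $K$ are realized by a renormalizable theory. To finish (b), we
must check that no spurious mode lies among the ones just constructed.

\subsection{Higher modes and tree amplitudes}

The matrix $W^{-1}K$ is self-adjoint for the product $\sum_iw_iu_iu'_i$. For
each fixed $k$, Eq.~(\ref{cons2}) shows that $\chi_k$ is an eigenvector up to
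an error ${\cal O}(e^{-cN})$. There is thus an eigenvalue within
${\cal O}(e^{-cN})$ of $M_k^2$.

Conversely, take normalized eigenvectors $u$ whose eigenvalues $\mu$ stay
bounded as $N\to\infty$, and interpolate them linearly between the sites. By
Eq.~(\ref{coercive}), $\int u'^2dy$ is bounded. With the normalization, this
makes the functions bounded and equicontinuous. Along a subsequence, $\mu$
converges and $u$ converges uniformly. The weights are positive and obey
Eq.~(\ref{cons1}), so scalar products pass to the limit, and the limit has
norm one. Pairing the eigenvalue equation with $\chi_l$ gives
$(\mu-M_l^2)\sum_iw_iu_i\chi_l(y_i)\to0$ for every $l$. By completeness,
$\mu\to M_k^2$ and $u\to\pm\chi_k$ for some $k$. Two orthogonal sequences cannot
have the same limit up to sign.

For large $N$, then, the low eigenvalues correspond one to one to the $M_k^2$.
This completes (b). The gaps between these eigenvalues stay open, so the $k$-th
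eigenvector differs from $\chi_k$ by ${\cal O}(e^{-cN})$ in the weighted norm.
Since $w_i\ge1/(2N^2)$, the same holds at every site. The statements of (c) on
masses and couplings follow. The statement on $\Delta_k$ follows from
Eq.~(\ref{cons2}) with $f=\chi_k^2$.

We turn to the tree diagrams. Consider a source
$\sigma=F(y)+b_+\delta(y-1)+b_-\delta(y+1)$ with analytic $F$ and boundary delta
functions of unit weight. Its 4D counterpart is
$\sigma_i=w_iF(y_i)+b_+\delta_{iN}+b_-\delta_{i0}$. For $z$ outside the
spectrum, the propagated field $u=\sum_k\chi_k\int\chi_k\sigma/(M_k^2-z)$ solves
\begin{equation}
-(pu')'-zu=F,\qquad\pm(pu')(\pm1)=b_\pm,
\end{equation}
and is again analytic. By Eq.~(\ref{cons2}),
$(K-zW)u=\sigma+{\cal O}(e^{-cN})$. The 4D spectrum stays at a positive distance
from $z$, so the 4D propagator returns $u(y_i)$ up to ${\cal O}(e^{-cN})$. The
same argument applies at $z=0$ after the zero mode is projected out.

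In unitary gauge the massive propagators are
$(\eta_{\mu\nu}-q_\mu q_\nu/M_k^2)/(q^2-M_k^2)$. By partial fractions, their
sum over $k$ is a combination of the cases $z=q^2$ and $z=0$ and of the
projector on the zero mode. We evaluate a tree starting from its external legs.
A gauge vertex multiplies analytic profiles and gives a source $F$. A brane
current gives a source $b_\pm$. A propagator gives an analytic profile again.
The last step is an integral, covered by Eq.~(\ref{cons1}), or a boundary
value. There are finitely many steps, and each enlarges an earlier error by at
most a power of $N$. This proves (c).

\section{Discussions: boundary and bulk matter}
\label{sec:matter}

The analysis of chiral symmetry breaking in Ref.~\cite{Abe} starts from the KK
Lagrangian truncated at a level $N_{\rm KK}$ (Sec.~5.2 there). For one orbifold
dimension, (b) says that this Lagrangian, with all its self-interactions, is the
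part of a renormalizable 4D Lagrangian that contains only the brane fermions
and the lightest vectors. The ladder kernel depends on the tower through $M_k$
and $\chi_k(\pm1)$. At the same truncation and coupling it is therefore
identical in the two theories, on both branes at once. This statement does not
test the ladder approximation itself, or the running coupling used with it.

Result (b) also extends to bulk fermions with an analytic mass profile. This
includes a mass linear in $y$, which is what produces the Gaussian zero modes
from boundary Fayet-Iliopoulos terms in Ref.~\cite{Abe}. Let $f^L_k$
($0\le k\le N_{\rm KK}$) and $f^R_k$ ($1\le k\le N_{\rm KK}$) be the
orthonormal profiles, with $f_k^R(\pm1)=0$. In Sec.~\ref{sec:exact} we enlarge
the span by the products $\chi_kf^L_lf^L_m$ and $\chi_kf^R_lf^R_m$. We put
left-handed fields on all sites, and right-handed fields on all but the last.
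The sampled profiles are then orthonormal and have the exact gauge couplings.

Bare masses and Yukawa couplings to the two-site fields can produce any fermion
mass matrix, since they carry no sign restriction. We choose the one that pairs
$f_k^L$ with $f_k^R$ at the 5D mass, and pairs the two orthogonal complements,
each of dimension $N-N_{\rm KK}$, at a larger mass. The anomaly of the zero mode
sits on the last site and cancels when the zero modes are anomaly free.

\section{Conclusions and discussions}
\label{sec:concl}

We have determined the tree-level accuracy that renormalizable deconstruction
can reach with Higgs fields on at most three sites, on either side of $\eta=1$.
For $\eta<1$ there is an error of order $N^{-2}$ that no choice of graph or
parameters removes. For $\eta>1$ any finite part of an analytic warped KK tower
is reproduced exactly at finite $N$, and the full theory is approached
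exponentially fast. The equivalence of Refs.~\cite{Abe,AKMY}, which needs
infinitely many gauge groups, is thus replaced by an identity for the light
modes of a finite theory.

The construction has limitations. The number of scalars grows with $N$, and the
theories are not asymptotically free in general. Their couplings and VEVs are
tuned, and loop corrections, which we have not computed, will shift the
matching. We have not optimized the rate $c$ or the size of $N$ needed in (b).
For strong warping our estimates give a small $c$ and a large $N$, and weak
coupling then requires a correspondingly small $g$. We have not classified the
borderline case $\eta=1$, which includes $SU(6)$ with $s=1$, or Higgs fields
charged under four or more sites.

\appendix
\section{Estimate of the warped mass matrix}
\label{app}

Here we prove Eq.~(\ref{cost}). We introduce
\[
\ell(\theta)=\frac{\sin\theta}D+\frac1{D^2},\qquad
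u_{ij}=1+\epsilon|i-j|,\qquad
\rho_i=\epsilon+\frac1{(1+\nu_i)^2},
\]
with $\ell_i=\ell(\theta_i)$ and $\nu_i=\min(i,N-i)$. We also put
$d_{-1}=d_N=0$. From $h=\pi\epsilon/D$ we have
\begin{gather}
\ell_i\le\pi u_{ij}\ell_j,\qquad u_{ij}\le u_{il}u_{lj},\qquad
\sum_iu_{ia}^{-2}\lesssim\frac1\epsilon,\qquad
\sum_i\rho_iu_{ia}^{-2}\lesssim1,\label{A1}\\
d_{i-1}+d_i\lesssim\epsilon\ell_i,\qquad
|d_i-d_{i-1}|\le h^2\lesssim\epsilon^2\ell_i.\label{A2}
\end{gather}
Below, $J$ is an arbitrary positive integer, on which the constants may depend.

\subsection{Weights}

We compare $w_i$ with $w_i^0=(d_{i-1}+d_i)/2$. The latter equals
$\sin h\sin\theta_i$ in the interior and is at most $h^2/4$ at the ends.

The function $s$ in Eq.~(\ref{weights}) is the convolution on the real line of
$|\sin\theta|$ with $N\varphi(N\theta)$, where $\varphi$ is the rapidly
decreasing function with Fourier transform $\zeta(2t)$. This convolution leaves
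$\sin\theta$ unchanged. The difference $|\sin(\theta_i-x)|-\sin(\theta_i-x)$
vanishes for $|x|\le\nu_ih$ and is at most $2|x|$ otherwise. Hence
\[
|s(\theta_i)-\sin\theta_i|\le2\int_{|x|>\nu_ih}|x|\,N|\varphi(Nx)|\,dx
\lesssim\frac h{(1+\nu_i)^2},
\]
and therefore
\begin{equation}
|w_i-w_i^0|\lesssim\frac{h^2}{(1+\nu_i)^2}+h^3\sin\theta_i
\lesssim\epsilon^2\rho_i\ell_i.
\label{A3}
\end{equation}

\subsection{Kernels}

Equation~(\ref{kernel}) can be written as
$P_j=\frac{h\gamma_j}{2\pi}[T(\theta-\theta_j)+T(\theta+\theta_j)]$, where by
Poisson summation
\[
T(\theta)=\sum_k\zeta(k/D)e^{ik\theta}=D\sum_l\hat\zeta\big(D(\theta+2\pi l)\big),
\qquad\hat\zeta(z)=\int\zeta(t)e^{izt}dt.
\]
The function $\hat\zeta$ is entire and decreases faster than any power in every
horizontal strip. For $\theta\in[0,\pi]$, the distance of $\theta\pm\theta_j$
from $2\pi\mathbb Z$ is at least $|\theta-\theta_j|$. For complex $\theta'$ with
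$|\theta'-\theta|\lesssim1/D$ we thus have
\begin{equation}
|P_j(-\cos\theta')|\lesssim\epsilon\,(1+D|\theta-\theta_j|)^{-J}.
\label{A4}
\end{equation}

Every complex $y'$ with $|y'-y|\le\ell(\theta)$ is of this form. By reflection
it is enough to check this for $\theta\le\pi/2$. Put $x=\sin(\theta/2)$, so that
$1+y=2x^2$, and write $1+y'=2z^2$ with ${\rm Re}\,z\ge0$. Then
$|z+x|\ge\max(x,|z-x|)$, while $|z^2-x^2|\le x/D+1/(2D^2)$. These imply
$|z-x|\le2/D$, and $\theta'=2\arcsin z$ is within ${\cal O}(1/D)$ of $\theta$.

Let $\|f\|_{m,i}$ be the maximum modulus of $f$ and its first $m$ derivatives
on the links adjacent to site $i$. Cauchy's estimate on the disc of radius
$\ell(\theta)\le2$ turns Eq.~(\ref{A4}) into
\begin{equation}
\|P_j\|_{m,i}\lesssim\epsilon\,\ell_i^{-m}u_{ij}^{-J}\qquad(0\le m\le4).
\label{A5}
\end{equation}

\subsection{Error of the chain}

For a smooth $f$, let $F=\tilde pf'$ and $F_a=c_a\big(f(y_{a+1})-f(y_a)\big)$.
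At the ends we put $F_{-1}=F(-1)$ and $F_N=F(1)$. The definitions then give
$({\cal R}f)_i=F_i-F_{i-1}-w_iF'(y_i)$ at every site, including the ends. Taylor
expansion about $y_i$ yields
\begin{align*}
({\cal R}f)_i={}&(w_i^0-w_i)F'(y_i)
+(d_i^2-d_{i-1}^2)\Big(\frac{F''}8+\frac{\tilde pf'''}{24}\Big)(y_i)\\
&+{\cal O}\big((d_{i-1}+d_i)^3\|f\|_{4,i}\big).
\end{align*}
Here we used that the first three derivatives of $\tilde p$ are bounded
uniformly in $D$. For $f=P_j$, Eqs.~(\ref{A2}), (\ref{A3}) and~(\ref{A5}) bound
the first term by a constant times $\epsilon^3\rho_i\ell_i^{-1}u_{ij}^{-J}$,
and the other two by a constant times $\epsilon^4\ell_i^{-1}u_{ij}^{-J}$. Since
$\epsilon\le\rho_i$,
\begin{equation}
|B_{ij}|\lesssim\epsilon^3\rho_i\ell_i^{-1}u_{ij}^{-J}.
\end{equation}
Using this and Eq.~(\ref{A5}) with $J+3$ in place of $J$, and then
Eq.~(\ref{A1}), we get
\[
|(P^TB)_{ij}|\lesssim\epsilon^4\sum_l\rho_l\ell_l^{-1}(u_{il}u_{lj})^{-J-3}
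\lesssim\epsilon^4\ell_i^{-1}u_{ij}^{-J}\sum_l\rho_lu_{il}^{-2}
\lesssim\epsilon^4\ell_i^{-1}u_{ij}^{-J}.
\]
The three terms of Eq.~(\ref{K}) together obey
\begin{equation}
|\delta K_{ij}|\lesssim\epsilon^3(\rho_i+\rho_j)\ell_i^{-1}u_{ij}^{-J}.
\label{A6}
\end{equation}

For $i\le a<j$ we have $\ell_i^{-1}\le\pi u_{ij}\ell_a^{-1}$,
$(j-i)^\alpha\le\epsilon^{-\alpha}u_{ij}^3$ and
$u_{ij}^{-4}\le u_{ia}^{-2}u_{ja}^{-2}$. Taking $J=8$ and using
Eq.~(\ref{A1}),
\[
\sum_{i\le a<j}|\delta K_{ij}|(j-i)^\alpha
\lesssim\frac{\epsilon^{3-\alpha}}{\ell_a}
\sum_{i,j}(\rho_i+\rho_j)u_{ia}^{-2}u_{ja}^{-2}
\lesssim\frac{\epsilon^{3-\alpha}}{\epsilon\ell_a}.
\]
Since $\tilde p$ is bounded below and $d_a\lesssim\epsilon\ell_a$, we have
$1/(\epsilon\ell_a)\lesssim c_a$. This proves Eq.~(\ref{cost}). Finally,
Eq.~(\ref{criterion}) gives $|K_{a,a+1}|\ge c_a/2$, so at fixed $\epsilon_0$
Eq.~(\ref{A6}) also gives the quasi-locality in (c).

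\begin{thebibliography}{99}

\bibitem{RS} L.~Randall and R.~Sundrum, Phys.\ Rev.\ Lett.\ {\bf 83} (1999) 3370,
hep-ph/9905221.

\bibitem{Abe} H.~Abe, ``Spontaneous and dynamical symmetry breaking in
higher-dimensional space-time with boundary terms,'' doctoral thesis, Hiroshima
University, hep-ph/0307004.

\bibitem{AKMY} H.~Abe, T.~Kobayashi, N.~Maru and K.~Yoshioka, ``Field
localization in warped gauge theories,'' hep-ph/0205344.

\bibitem{ACG} N.~Arkani-Hamed, A.~G.~Cohen and H.~Georgi, Phys.\ Rev.\ Lett.\
{\bf 86} (2001) 4757, hep-th/0104005.

\bibitem{HPW} C.~T.~Hill, S.~Pokorski and J.~Wang, Phys.\ Rev.\ D {\bf 64} (2001)
105005.

\bibitem{RSW} L.~Randall, Y.~Shadmi and N.~Weiner, ``Deconstruction and gauge
theories in AdS$_5$,'' hep-th/0208120.

\bibitem{BFPP} J.~de~Blas, A.~Falkowski, M.~P\'erez-Victoria and S.~Pokorski,
``Tools for deconstructing gauge theories in AdS$_5$,'' hep-th/0605150.

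\bibitem{HNSX} S.~Hor, Y.~Nakai, M.~Suzuki and J.~Xu, ``Deconstructing the
extra-dimensional axion,'' arXiv:2606.02728.

\bibitem{CH} R.~S.~Chivukula and H.-J.~He, ``Unitarity of deconstructed
five-dimensional Yang-Mills theory,'' hep-ph/0201164.

\bibitem{CGMPT} C.~Cs\'aki, C.~Grojean, H.~Murayama, L.~Pilo and J.~Terning,
Phys.\ Rev.\ D {\bf 69} (2004) 055006, hep-ph/0305237.

\bibitem{CHKST} R.~S.~Chivukula, H.-J.~He, M.~Kurachi, E.~H.~Simmons and
M.~Tanabashi, ``General sum rules for $WW$ scattering in Higgsless models:
equivalence theorem and deconstruction identities,'' arXiv:0808.1682.

\bibitem{Hill} C.~T.~Hill, ``Geometrical renormalization groups: perfect
deconstruction actions,'' hep-th/0303267.

\bibitem{FPV} A.~Falkowski and M.~P\'erez-Victoria, ``Holography, Pad\'e
approximants and deconstruction,'' hep-ph/0610326.

\bibitem{PPW} M.~Piai, A.~Pierce and J.~G.~Wacker, ``Composite vector mesons from
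QCD to the little Higgs,'' hep-ph/0405242.

\bibitem{Belyaev} A.~S.~Belyaev {\it et al.}, ``$W_LW_L$ scattering in Higgsless
models: identifying better effective theories,'' arXiv:0907.2662.

\bibitem{KT} Y.~Kahn and J.~Thaler, ``Locality in theory space,''
arXiv:1202.5491.

\bibitem{CC} C.~W.~Clenshaw and A.~R.~Curtis, Numer.\ Math.\ {\bf 2} (1960) 197.

\bibitem{Trefethen} L.~N.~Trefethen, {\it Approximation Theory and Approximation
Practice} (SIAM, 2013).

\bibitem{MN} K.~Mattsson and J.~Nordstr\"om, J.\ Comput.\ Phys.\ {\bf 199} (2004)
503.

\bibitem{PX} P.~Petrushev and Y.~Xu, J.\ Fourier Anal.\ Appl.\ {\bf 11} (2005)
557.

\bibitem{GKNO} J.~Glaubitz, S.-C.~Klein, J.~Nordstr\"om and P.~\"Offner,
``Multi-dimensional summation-by-parts operators for general function spaces:
theory and construction,'' arXiv:2301.12996.

\end{thebibliography}

\end{document}
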